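# One Branch Suffices: A Short Proof of Adequacy for Expected Cost Credits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the adequacy theorem of Tachis, the higher-order separation logic of Haselwarter et al. for expected costs. The original proof derives a bound for every successor of a configuration and must then combine these bounds underneath the modalities of Iris. We follow a single successor instead. If a specification is wrong, then however its credits are distributed, it remains wrong on some branch, and the error is one step closer. This observation is one Iris entailment, and iterating it contradicts the consistency of the base logic. The argument establishes the cost bound and the postcondition together, and it never moves a universal quantifier across a modality. It also applies when later credits are added to the logic.

## 1 Introduction

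Separation logic can bound the cost of a program by making each operation consume a resource, called a credit [Atkey 2011]. For a deterministic program the reason this works is easy to see: an execution that exceeded its budget would reach a step it could not pay for. A randomized program, however, may exceed its *expected* cost on many executions.

Tachis [Haselwarter et al. 2024] handles this by letting a proof redistribute its credits among the outcomes of a random choice, provided that their mean does not grow. Its main theorem, *adequacy*, says that a program verified from $x$ credits has expected cost at most $x$ and returns only values that satisfy its postcondition.

The original proof works upward through the execution tree. It applies an induction hypothesis at every successor and then averages the resulting inequalities. Each inequality is available only behind its own sequence of ghost updates and later modalities, and different branches may update the same resources in incompatible ways. So the branches must be brought back together before they can be averaged.

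We show that this can be avoided. If the budget is too small, an adversary who sees each redistribution can steer the program to a step it cannot pay for. The deterministic explanation therefore survives, and only one branch is ever examined.

**Contributions.** This paper gives:

- A complete proof of Tachis adequacy, for the original weakest precondition and every cost model, from a single one-step entailment.
- A reduction in the tools required. We need no theory of plain assertions, no exchange of universal quantifiers with modalities, and no second induction for the postcondition.
- An extension of the theorem to later credits, by the same entailment.

**Outline.** Section 2 illustrates the argument, and Section 3 fixes the semantics and the facts about Iris that we use. Section 4 contains the proof. Section 5 compares it with earlier work, and Section 6 concludes.

## 2 Key Ideas

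### 2.1 Refuting a Budget

Consider the running example of Haselwarter et al.:

$$\mathsf{rec}\ \mathit{coinToss}\ \_ = \mathsf{tick}\ 1;\ \mathsf{if}\ \mathsf{flip}\ \mathsf{then}\ ()\ \mathsf{else}\ \mathit{coinToss}\ ()$$

Its expected cost is $2$. Suppose someone claims to have verified it with $7/4$ credits. The first four rounds already cost $15/8$ in expectation, so the claim is wrong at a finite depth.

A round that starts with $x$ credits pays $1$ and can pass at most $2(x-1)$ to the recursive call. Following that call gives:

| Rounds remaining | 4 | 3 | 2 | 1 |
|---|---|---|---|---|
| Expected cost of these rounds | $15/8$ | $7/4$ | $3/2$ | $1$ |
| Budget, at most | $7/4$ | $3/2$ | $1$ | $0$ |

The last tick cannot be paid for. In general, if the mean budget of the branches is below their mean cost, then on some branch the budget is below the cost. This is the selection step of the method of conditional expectations [Erdős and Selfridge 1973; Raghavan 1988].

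### 2.2 Choosing the Branch Inside the Logic

The branch cannot be fixed in advance. Take a program that flips a coin and then pays $1$ on either outcome, with a budget of $1/2$. The split $(1,0)$ survives one outcome, and the split $(0,1)$ survives the other. We must see the split before choosing.

The split is given by an existential quantifier inside Iris, and such quantifiers need not have witnesses outside the logic. For instance, Iris proves $\exists n.\ \triangleright^n\,\mathsf{False}$ but proves none of its instances. We therefore leave the current configuration and budget existentially quantified, and work with the assertion

> *some verified configuration violates its specification within $n$ steps.*

Only $n$ is kept outside the logic, and each step decreases it.

## 3 Preliminaries

### 3.1 Operational Semantics and Expected Cost

A configuration $\rho=(e,\sigma)$ consists of an expression and a state. The set $\mathit{Cfg}$ of configurations is countable, and one reduction step from $\rho$ gives a subdistribution $\mathsf{step}(\rho)$ on $\mathit{Cfg}$. We call $\rho'$ a *successor* of $\rho$ if $\mathsf{step}(\rho)(\rho')>0$. A cost model assigns a number $\mathit{cost}(e)\in\mathbb R_{\ge0}$ to each expression.

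If $e$ is a value, then for every $n$ we have $\mathsf{EC}_n(\rho)=0$, and $\mathsf{exec}_n(\rho)$ is the point mass at $e$. Otherwise $\mathsf{EC}_0(\rho)=0$, $\mathsf{exec}_0(\rho)=0$, and

$$\mathsf{EC}_{n+1}(\rho)=\mathit{cost}(e)+\sum_{\rho'}\mathsf{step}(\rho)(\rho')\cdot\mathsf{EC}_n(\rho'),\tag{1}$$

$$\mathsf{exec}_{n+1}(\rho)(v)=\sum_{\rho'}\mathsf{step}(\rho)(\rho')\cdot\mathsf{exec}_n(\rho')(v).\tag{2}$$

Sums range over successors and are taken in $[0,\infty]$. The expected cost and the output distribution are

$$\mathsf{EC}(\rho)=\sup_n\mathsf{EC}_n(\rho),\qquad \mathsf{exec}(\rho)(v)=\lim_n\mathsf{exec}_n(\rho)(v).$$

We use nothing else about the language or the cost model.

### 3.2 The Base Logic

We use the ordinary rules of Iris [Krebbers et al. 2017; Jung et al. 2018]. We write $\ulcorner\psi\urcorner$ for a pure (meta-level) proposition, $\triangleright$ for the later modality, $\mathsf{upd}$ for the basic update, and $\Rrightarrow_{E,E'}$ for the fancy update from mask $E$ to mask $E'$.

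Each of these modalities $M$ is monotone and admits framing: $P * MQ\vdash M(P*Q)$. Consecutive updates compose, and $P\vdash\triangleright P$ and $P\vdash\mathsf{upd}\,P$.

As in Tachis, $S(\sigma)$ is the authoritative view of the heap. The assertions $\mathsf{supply}(x)$ and $\mathsf{credit}(x)$ own the authoritative element $x$ and the fragment $x$ of the resource algebra $\mathrm{Auth}(\mathbb R_{\ge0},+)$. We need three standard facts.

**Fancy updates.** Let $W_E$ denote world satisfaction together with the tokens for the mask $E$. By definition,

$$\Rrightarrow_{E,E'}P\ \triangleq\ W_E\mathrel{-\!\!*}\mathsf{upd}\,\Diamond(W_{E'}*P),$$

where $\Diamond Q\triangleq\triangleright\,\mathsf{False}\vee Q$. Since $\Diamond Q\vdash\triangleright Q$, we have

$$W_E*\Rrightarrow_{E,E'}P\ \vdash\ \mathsf{upd}\,\triangleright(W_{E'}*P).\tag{3}$$

**Allocation.** Ghost state can be allocated with any valid initial value. Thus, for all $\sigma$ and $x\ge0$,

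$$\mathsf{True}\ \vdash\ \mathsf{upd}\ \exists\vec\gamma.\ W_\top*S(\sigma)*\mathsf{supply}(x)*\mathsf{credit}(x),\tag{4}$$

where $\vec\gamma$ lists the ghost names of these assertions. As usual in Iris, specifications are proved for arbitrary $\vec\gamma$, and we leave these names implicit.

**Consistency.** For every $k\in\mathbb N$,

$$\mathsf{True}\ \nvdash\ (\mathsf{upd}\,\triangleright)^k\,\mathsf{False}.\tag{5}$$

This is immediate in the step-indexed model. If a valid resource satisfies $\mathsf{upd}\,\triangleright P$ at index $m+1$, then unfolding the update with the empty frame gives a valid resource that satisfies $P$ at index $m$. The unit resource satisfies $\mathsf{True}$ at index $k$, and no resource satisfies $\mathsf{False}$ at index $0$.

## 4 The Model and Its Soundness

### 4.1 The Weakest Precondition

We recall the definition of Haselwarter et al. [2024, §6.1], including all update modalities. Fix a predicate $\varphi$ on values, and abbreviate

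$$I((e,\sigma),x)\ \triangleq\ S(\sigma)*\mathsf{supply}(x)*\mathsf{wp}\ e\ \{\varphi\}.$$

At the default mask $\top$, the weakest precondition is the guarded fixed point

$$\mathsf{wp}\ e\ \{\varphi\}\ =\ \begin{cases}\Rrightarrow_{\top,\top}\ulcorner\varphi(e)\urcorner&\text{if $e$ is a value,}\\[2pt] \forall\sigma,x.\ S(\sigma)*\mathsf{supply}(x)\mathrel{-\!\!*}\ \Rrightarrow_{\top,\emptyset}\mathsf{ECM}((e,\sigma),x)&\text{otherwise.}\end{cases}$$

For $\rho=(e,\sigma)$, the expected cost modality, with its continuation filled in, is

$$\begin{aligned}\mathsf{ECM}(\rho,x)\ \triangleq\ &\exists X:\mathit{Cfg}\to\mathbb R_{\ge0}.\ \ulcorner\rho\text{ is reducible and $X$ is bounded}\urcorner\\ &*\ \ulcorner\mathit{cost}(e)+\textstyle\sum_{\rho'}\mathsf{step}(\rho)(\rho')\cdot X(\rho')\le x\urcorner\\ &*\ \forall\rho'.\ \ulcorner\mathsf{step}(\rho)(\rho')>0\urcorner\mathrel{-\!\!*}\ \triangleright\Rrightarrow_{\emptyset,\top}I(\rho',X(\rho')).\end{aligned}$$

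A Hoare triple $\{P\}\,e\,\{\varphi\}$ is defined as $\Box(P\mathrel{-\!\!*}\mathsf{wp}\ e\ \{\varphi\})$. A proof of the triple therefore gives $P\vdash\mathsf{wp}\ e\ \{\varphi\}$.

### 4.2 Adequacy for Cost and Correctness

**Theorem 4.1 (Adequacy; Haselwarter et al. 2024).** *Suppose that $x\in\mathbb R_{\ge0}$ and $\mathsf{credit}(x)\vdash\mathsf{wp}\ e\ \{\varphi\}$. Then, for every state $\sigma$,*

1. *$\mathsf{EC}(e,\sigma)\le x$, and*
2. *every value $v$ with $\mathsf{exec}(e,\sigma)(v)>0$ satisfies $\varphi$.*

*In particular, both conclusions follow from $\vdash\{\mathsf{credit}(x)\}\,e\,\{\varphi\}$.*

*Proof.* For $y\in\mathbb R_{\ge0}$ and $n\in\mathbb N$, say that $(\rho,y)$ *fails at depth $n$* if

$$\mathsf{EC}_n(\rho)>y\qquad\text{or}\qquad\mathsf{exec}_n(\rho)(v)>0\ \text{ for some $v$ with }\neg\varphi(v).$$

Define

$$F_n\triangleq\exists\rho,y.\ \ulcorner(\rho,y)\text{ fails at depth }n\urcorner*I(\rho,y),\qquad F_{-1}\triangleq\mathsf{False}.$$

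Write $\bigcirc P\triangleq\ \Rrightarrow_{\top,\emptyset}\triangleright\Rrightarrow_{\emptyset,\top}P$ for the modalities of one program step. The operator $\bigcirc$ is monotone.

**Step 1: descent.** We show that, for every $n\ge0$,

$$F_n\ \vdash\ \bigcirc F_{n-1}.\tag{6}$$

Eliminate the existential quantifier in $F_n$. We have $\rho=(e_1,\sigma_1)$ and $y$ such that $(\rho,y)$ fails at depth $n$, and we own $I(\rho,y)$.

Suppose $e_1$ is a value. Then $\mathsf{EC}_n(\rho)=0\le y$, so failure means $\neg\varphi(e_1)$. The weakest precondition therefore gives $\Rrightarrow_{\top,\top}\mathsf{False}$. This entails $\Rrightarrow_{\top,\top}\bigcirc F_{n-1}$ by monotonicity, and hence $\bigcirc F_{n-1}$ by composing updates.

Suppose $e_1$ is not a value. Then $n\ge1$, because $\mathsf{EC}_0(\rho)$ and $\mathsf{exec}_0(\rho)$ are both zero. Applying the weakest precondition to $S(\sigma_1)*\mathsf{supply}(y)$ gives $\Rrightarrow_{\top,\emptyset}\mathsf{ECM}(\rho,y)$. By monotonicity, it suffices to show

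$$\mathsf{ECM}(\rho,y)\ \vdash\ \triangleright\Rrightarrow_{\emptyset,\top}F_{n-1}.$$

Let $X$ be the function provided by $\mathsf{ECM}(\rho,y)$. There is a successor $\rho'$ such that $(\rho',X(\rho'))$ fails at depth $n-1$:

- If $\mathsf{EC}_n(\rho)>y$, then (1) and the inequality in $\mathsf{ECM}$ give
$$\sum_{\rho'}\mathsf{step}(\rho)(\rho')\cdot\mathsf{EC}_{n-1}(\rho')\ >\ y-\mathit{cost}(e_1)\ \ge\ \sum_{\rho'}\mathsf{step}(\rho)(\rho')\cdot X(\rho').$$
Hence $\mathsf{EC}_{n-1}(\rho')>X(\rho')$ for some successor $\rho'$.
- If $\mathsf{exec}_n(\rho)(v)>0$ with $\neg\varphi(v)$, then by (2) some successor $\rho'$ has $\mathsf{exec}_{n-1}(\rho')(v)>0$.

This fact about $\rho'$ is pure, so $I(\rho',X(\rho'))\vdash F_{n-1}$. Instantiating the last line of $\mathsf{ECM}$ at this one successor gives $\triangleright\Rrightarrow_{\emptyset,\top}I(\rho',X(\rho'))$, and monotonicity completes the proof of (6).

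**Step 2: iteration.** Suppose that either conclusion of the theorem is false for some $\sigma$. A supremum above $x$ has a term above $x$, and a sequence with positive limit has a positive term. So $((e,\sigma),x)$ fails at some depth $n$. The hypothesis of the theorem and $n+1$ uses of (6) give

$$S(\sigma)*\mathsf{supply}(x)*\mathsf{credit}(x)\ \vdash\ I((e,\sigma),x)\ \vdash\ F_n\ \vdash\ \bigcirc^{n+1}\mathsf{False}.\tag{7}$$

The number $n$ does not depend on the ghost names.

**Step 3: contradiction.** Using (3) for each of the two fancy updates in $\bigcirc$, and framing $W_\emptyset$ under the later between them, we get

$$W_\top*\bigcirc P\ \vdash\ (\mathsf{upd}\,\triangleright)^3(W_\top*P).$$

Together with (4) and (7), this yields $\mathsf{True}\vdash(\mathsf{upd}\,\triangleright)^{3(n+1)+1}\,\mathsf{False}$, which contradicts (5). ∎

The case distinctions and the choice of $\rho'$ use classical reasoning about real numbers and configurations. Excluded middle is never applied to an Iris assertion.

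### 4.3 Later Credits

Steps 1 and 2 use only that the modalities are monotone and that updates compose, so they carry over to other updates.

Spies et al. [2022] extend Iris with *later credits* $\mathsf{lc}(m)$, for $m\in\mathbb N$, and redefine the fancy update. Their update is monotone, composes, admits framing, and subsumes the basic update. It satisfies

$$\mathsf{lc}(a+b)\dashv\vdash\mathsf{lc}(a)*\mathsf{lc}(b),\qquad \mathsf{lc}(1)*\triangleright P\ \vdash\ \Rrightarrow_{E,E}P.$$

Their soundness theorem implies that there is no $m$ for which $\mathsf{lc}(m)\vdash\ \Rrightarrow_{\top,\top}\mathsf{False}$ holds for all ghost names.

**Corollary 4.2.** *Theorem 4.1 remains true if the weakest precondition uses this update and grants one later credit per step, that is, if the continuation in $\mathsf{ECM}$ is*

$$\mathsf{lc}(1)\mathrel{-\!\!*}\ \triangleright\Rrightarrow_{\emptyset,\top}I(\rho',X(\rho')).$$

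*Proof.* Take $\bigcirc P\triangleq\ \Rrightarrow_{\top,\emptyset}(\mathsf{lc}(1)\mathrel{-\!\!*}\triangleright\Rrightarrow_{\emptyset,\top}P)$. A wand is monotone in its conclusion, so Steps 1 and 2 give (7) as before.

Spending one later credit on the wand and another on the later shows $\mathsf{lc}(2)*\bigcirc P\vdash\ \Rrightarrow_{\top,\top}P$. After allocating $S(\sigma)*\mathsf{supply}(x)*\mathsf{credit}(x)$, we obtain $\mathsf{lc}(2n+2)\vdash\ \Rrightarrow_{\top,\top}\mathsf{False}$ from (7). This contradicts soundness. ∎

## 5 Related and Future Work

### 5.1 Related Work

**Adequacy for expected cost.** The logic, its model and Theorem 4.1 are due to Haselwarter et al. [2024]. Their proof (§6.2) derives $\triangleright^n\ulcorner\mathsf{EC}_n(\rho)\le x\urcorner$ by induction on $n$. We retain its finite approximants, its appeal to the soundness of the base logic, and, in contrapositive form, the monotonicity of expectation. Three of its components are no longer needed.

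1. *Transporting the induction hypothesis under $\mathsf{ECM}$ to every successor.* The entailment (6) has no induction hypothesis and uses one successor.
2. *Recombining the branches.* This is the final entailment of their sketch, whose details are left to the formalization. With the updates restored, it requires passing from $\forall\rho'.\,M\,P(\rho')$ to $M\,\forall\rho'.\,P(\rho')$, where $M$ is a sequence of updates and laters whose length grows with $n$. That exchange is invalid for general $P$: a one-shot ghost token can be set to either of two values, but not to both. It needs its own justification, for which the usual tool in Iris is the theory of plain assertions. Our proof has no such step.
3. *A separate argument for the postcondition.* Here the postcondition is the second disjunct in the definition of failure.

ExpIris [Lohse and Garg 2024] also proves adequacy by combining bounds over all branches, using a law of total expectation (their Lemma 5.1). It does not support later credits. The usual laws relating fancy updates to plain assertions are lost when later credits are added, and Crawford [2026] examines the resulting complications for the adequacy proof of standard Iris. Corollary 4.2 does not depend on those laws.

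**Extracting facts from Iris.** Mével et al. [2019] justify deterministic time credits by turning overspending into a crash. Our proof likewise turns a wrong bound into a single offending execution, but that execution depends on the redistributions made by the proof.

Transfinite Iris [Spies et al. 2021] obtains external witnesses for existential quantifiers by changing the step indices, and Spies [2024] organizes adequacy proofs around satisfiability. We keep the usual step indices and extract no witnesses, since the execution stays inside $F_n$.

**Following one branch.** Choosing a branch that preserves an inequality between conditional expectations is a classical technique [Erdős and Selfridge 1973; Raghavan 1988]. It is also the idea behind defeating a betting strategy by choosing outcomes on which its capital does not grow, familiar from the martingale theory begun by Ville [1939]. Our contribution is to use this choice, through the assertions $F_n$, to prove adequacy of a step-indexed logic. We know of no earlier adequacy proof of this form.

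### 5.2 Future Work

The proof above has not been mechanized, and a natural next step is to add it to the Tachis development. It would also be interesting to adapt it to the error credits of Eris [Aguirre et al. 2024]. There, credits can also be redistributed by presampling between program steps, so the descent would have to cover those moves as well.

## 6 Conclusion

Adequacy of Tachis follows from the entailment $F_n\vdash\bigcirc F_{n-1}$ and the consistency of Iris. A wrong specification stays wrong on some branch of every step, so following that branch proves both the cost bound and the postcondition.
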